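\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\mm}{\mathfrak m}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[A short proof of fractal uncertainty over $\Q_p$]
{A short proof of the fractal uncertainty principle over $\Q_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the fractal uncertainty principle
for porous subsets of $\Q_p$, conjectured by Cohen and proved by Badalucco
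and Franchi. The only arithmetic input is the congruence
$(z-1)^{p^s}\equiv z^{p^s}-1\pmod p$.
\end{abstract}

\maketitle

\section{Introduction}

Fractal uncertainty principles limit the mass that a function can place on
one fractal set when its frequencies are confined to another. Dyatlov and
Zahl~\cite{DZ} introduced them in the study of spectral gaps, and later
applications include lower bounds for eigenfunctions on hyperbolic
surfaces~\cite{DJ18}. An account of the subject is given in~\cite{Dya}.

On the real line it is enough that both sets have holes at every scale. We
say that a subset of a metric space is \emph{$\nu$-porous from scales
$\alpha_0$ to $\alpha_1$} if each ball of diameter
$R\in(\alpha_0,\alpha_1)$ contains a point $x$ for which $B(x,\nu R)$ misses
the set.

\begin{thm}[Bourgain--Dyatlov \cite{BD}]
For each $\nu>0$ there are $C,\beta>0$ with the following property. If
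$0<h<1$, the set $X\subset[-1,1]$ is $\nu$-porous from scales $h$ to $1$, and
the set $Y\subset[-h^{-1},h^{-1}]$ is $\nu$-porous from scales $1$ to
$h^{-1}$, then $\|\one_Xf\|_2\le Ch^\beta\|f\|_2$ whenever
$f\in L^2(\mathbb R)$ and $\supp\widehat f\subseteq Y$.
\end{thm}

Versions in $\mathbb R^d$, under further geometric hypotheses, are due to Han
and Schlag~\cite{HS} and to Cohen~\cite{Coh25}. This note concerns the
version over $\Q_p$.

Fix a prime $p$ and put $B_r=\{x\in\Q_p:|x|_p\le r\}$. Let $\chi$ be the
standard additive character of $\Q_p$, whose kernel is $\Z_p=B_1$, and let
$dx$ be the Haar measure giving $\Z_p$ mass one. The Fourier transform
$$
\widehat f(\xi)=\int_{\Q_p}\chi(-x\xi)f(x)\,dx
$$
preserves the norm $\|\cdot\|$ of $L^2(\Q_p)$, and it sends
$\one_{B_{p^{-j}}}$ to $p^{-j}\one_{B_{p^j}}$. So a function with bounded
Fourier support can vanish on a ball, and the unique continuation argument
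of~\cite{BD} is unavailable. Cohen~\cite{Coh} asked whether the theorem
survives nonetheless. Badalucco and Franchi~\cite{BF} showed that it does,
and they report an independent proof by Ruxi Shi, which we have not seen.

\begin{thm}[Fractal uncertainty over $\Q_p$]\label{thm:main}
For each prime $p$ and each $0<\nu<1$ there are $C,\beta>0$ with the
following property. If $h=p^{-n}$ for an integer $n\ge1$, the set
$X\subset B_1$ is $\nu$-porous from scales $h$ to $1$, and the set
$Y\subset B_{h^{-1}}$ is $\nu$-porous from scales $1$ to $h^{-1}$, then
$$
\|\one_Xf\|\le Ch^\beta\|f\|
$$
whenever $f\in L^2(\Q_p)$ and $\supp\widehat f\subseteq Y$.
\end{thm}

We derive Theorem~\ref{thm:main} from one inequality for finite exponential
sums. Given powers $M\le N$ of $p$, call $u:\Z\to\C$ an \emph{$(M,N)$-sum} if
\begin{equation}\label{eq:sum}
u(t)=\sum_{\zeta\in S}c_\zeta\,\zeta^t,\qquad c_\zeta\in\C,
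\end{equation}
where $S\subset\C$ is a set of at most $M$ roots of unity of order dividing
$N$.

\begin{thm}[Finite sampling inequality]\label{thm:finite}
Let $M\le N$ be powers of $p$. There is $\rho=\rho(M,N)\in(0,1)$ such that
$$
\sum_{t\in E}|u(t)|^2\le\rho^2\sum_{t=0}^{N-1}|u(t)|^2
$$
for every $(M,N)$-sum $u$ and every $E\subset\{0,\dots,N-1\}$ whose
complement in $\{0,\dots,N-1\}$ meets all residue classes modulo $M$.
\end{thm}

It matters that $N$ is a prime power. For $M=3$ and $N=6$, the function
$1+(-1)^t$ vanishes at $1,3,5$, and these points meet all classes modulo $3$.

The proof has two steps. In Section~\ref{sec:reduction} we restrict a
function on $\Q_p$ to arithmetic progressions. Porosity of $Y$ bounds the
number of frequencies of the restriction, porosity of $X$ supplies the points
outside $E$, and averaging Theorem~\ref{thm:finite} over the progressions
gains a factor $\rho$ on each block of scales. In Section~\ref{sec:finite} we
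prove Theorem~\ref{thm:finite} by observing that an $(M,N)$-sum becomes
$M$-periodic after reduction modulo $p$ and $e^{2\pi i/N}-1$. A zero in each
residue class then forces it to vanish.

The closest earlier proof is that of~\cite{BF}. It transfers the problem to
$\Z/p^n\Z$, shows that porosity passes to fibres and projections, and
factorizes the discrete Fourier transform to obtain a submultiplicative
bound, in the manner of Dyatlov and Jin~\cite{DJ17}. The gain on one block
comes from the theorem of Osgood, Siripuram and Wu on universal sampling
sets~\cite{OSW}, which is proved there using Schur polynomials, the formula
for their value at $(1,\dots,1)$, and a computation of $p$-adic valuations.
The proof below needs none of these steps.

Several ideas are borrowed. From~\cite{BF} we take the plan of obtaining the
gain on a block from a sampling statement by compactness, and the count that
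fixes the length of the block. The statement of Lemma~\ref{lem:uc} is
\cite[Lemma~3.4]{BF}, a special case of \cite[Theorem~4]{OSW} and
of~\cite[Theorem~9]{ACM}. Iterating over shrinking neighbourhoods of $X$ goes
back to~\cite{BD}. Reducing roots of unity to $1$ and concluding by descent
is the method of Frenkel's proof of Chebotar\"ev's theorem~\cite{Fre}, also
found by Goldstein, Guralnick and Isaacs~\cite{GGI}. What we add is the
periodicity argument for Lemma~\ref{lem:uc} and the direct passage from it to
$\Q_p$.

\subsection*{Statement of AI use}
This note, including its proofs, was produced by an AI model.

\section{Reduction to the finite sampling inequality}\label{sec:reduction}

Here we assume Theorem~\ref{thm:finite} and deduce Theorem~\ref{thm:main}.
Choose $L\ge1$ with $p^{-L}<\nu$. A ball of radius $R\in p^{\Z}$ has diameter
$R$ and splits into $p^L$ balls of radius $p^{-L}R$, which we call its
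\emph{children}. The child containing a point $x$ lies in $B(x,\nu R)$, so
porosity gives, for every integer $0<k<n$:
\begin{enumerate}
\item[(X)] each ball of radius $p^{-k}$ has a child disjoint from $X$;
\item[(Y)] each ball of radius $p^{k}$ has a child disjoint from $Y$.
\end{enumerate}
Choose $q\ge2$ with $(1-p^{-L})^q\le p^{-L}$, and set
$$
K=qL,\qquad N=p^K,\qquad M=p^{K-L},\qquad \rho=\rho(M,N).
$$
These numbers depend only on $p$ and $\nu$, and $(p^L-1)^q\le M$.

For $j\ge0$ let $X_j=X+B_{p^{-j}}$ and $Y_j=Y+B_{p^j}$. As $X_j$ is a finite
union of balls of radius $p^{-j}$, the Fourier transform of $\one_{X_j}$ is
supported in $B_{p^j}$. Products transform into convolutions, so for
$g\in L^2(\Q_p)$ and $A\subset\Q_p$,
\begin{equation}\label{eq:spread}
\supp\widehat g\subseteq A
\quad\Longrightarrow\quad
\supp\widehat{\one_{X_j}g}\subseteq A+B_{p^j}.
\end{equation}

\begin{prop}\label{prop:step}
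Let $j\ge0$ and $j+K<n$. If $g\in L^2(\Q_p)$ and
$\supp\widehat g\subseteq Y_j$, then
$$
\|\one_{X_{j+K}}g\|\le\rho\|g\|.
$$
\end{prop}

\begin{proof}
Write $g$ as a finite orthogonal sum $\sum_Dg_D$, where $D$ runs over balls
of radius $p^{j+K}$ and $\widehat{g_D}=\one_D\widehat g$.
By~\eqref{eq:spread}, the function $\one_{X_{j+K}}g_D$ still has Fourier
support in $D$, so these functions are orthogonal too. We may therefore
assume that $\supp\widehat g\subseteq Y_j\cap D$ for a single ball
$D=\xi_0+B_{p^{j+K}}$. Then $\widehat g\in L^1$, and we take $g$ to be
continuous.

Starting from $D$, pass to children $q$ times, discarding those that miss
$Y$. By~(Y), at most $(p^L-1)^q\le M$ balls of radius $p^j$ remain, and their
union is $Y_j\cap D$. The function $\zeta(\xi)=\chi(p^j(\xi-\xi_0))$ is
constant on each of them, and $\zeta(\xi)^N=1$ on $D$. For fixed $x\in\Q_p$,
Fourier inversion thus shows that
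$$
u(t):=\chi(-tp^j\xi_0)\,g(x+tp^j)
=\int_{Y_j\cap D}\zeta(\xi)^t\,\chi(x\xi)\,\widehat g(\xi)\,d\xi,
\qquad t\in\Z,
$$
is an $(M,N)$-sum.

Let $E=\{0\le t<N:x+tp^j\in X_{j+K}\}$. For $r\in\Z$, the children of the
ball $x+p^j(r+M\Z_p)$ are the balls $x+p^j(t+N\Z_p)$ with $0\le t<N$ and
$t\equiv r\pmod M$. By~(X) with $k=j+K-L$, one of them misses $X$, and the
corresponding $t$ is not in $E$. Hence Theorem~\ref{thm:finite} applies and
gives
$$
\sum_{t=0}^{N-1}\bigl|(\one_{X_{j+K}}g)(x+tp^j)\bigr|^2
\le\rho^2\sum_{t=0}^{N-1}|g(x+tp^j)|^2.
$$
Integrate over $x\in\Q_p$ and divide by $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $f_j=\one_{X_j}f$. Then $\supp\widehat{f_j}\subseteq Y_j$
by~\eqref{eq:spread}, and $f_{j+K}=\one_{X_{j+K}}f_j$ because
$X_{j+K}\subseteq X_j$. Proposition~\ref{prop:step} gives
$\|f_{j+K}\|\le\rho\|f_j\|$ whenever $j+K<n$. With
$m=\lfloor(n-1)/K\rfloor\ge n/K-1$, we conclude that
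$$
\|\one_Xf\|\le\|f_{mK}\|\le\rho^m\|f\|\le\rho^{-1}h^\beta\|f\|,
\qquad \beta=\frac{\log(1/\rho)}{\log N}>0. \qedhere
$$
\end{proof}

\begin{rem}
The version on $\Z/p^n\Z$ in \cite[Theorem~1.4]{BF} needs no separate
argument. Given two subsets of $\Z/p^n\Z$ that are $L$-porous in the sense
of~\cite{BF}, let $X$ and $p^nY$ be their preimages in $\Z_p$. Then (X) holds
for $0\le k\le n-L$ and (Y) holds for $L\le k\le n$, which covers every use
made of them above. Apply the final estimate to functions $f$ supported in
$\Z_p$ and constant on cosets of $p^n\Z_p$. For these,
$b\mapsto\widehat f(p^{-n}b)$ is the discrete Fourier transform, up to
normalization.
\end{rem}

\section{Proof of Theorem \ref{thm:finite}}\label{sec:finite}

In this section $M\le N$ are arbitrary powers of $p$, so that in $\Z[z]$
\begin{equation}\label{eq:frob}
(z-1)^M\equiv z^M-1,\qquad (z-1)^N\equiv z^N-1\pmod p.
\end{equation}

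\subsection{Periodicity and unique continuation}

\begin{lem}\label{lem:uc}
An $(M,N)$-sum with a zero in every residue class modulo $M$ vanishes
identically.
\end{lem}

\begin{proof}
Let $\omega=e^{2\pi i/N}$, and let $\mm$ be the ideal of $\Z[\omega]$
generated by $p$ and $\omega-1$. Setting $z=\omega$ in~\eqref{eq:frob} gives
$(\omega-1)^N\in p\Z[\omega]$, and hence $\mm^N\subseteq p\Z[\omega]$.

Write the sum $u$ as in~\eqref{eq:sum}, adding zero terms so that $|S|=M$.
Each $\zeta\in S$ is a power of $\omega$, so $\zeta\equiv1\pmod\mm$.
By~\eqref{eq:frob},
$$
\prod_{\zeta\in S}(z-\zeta)=z^M-1-\sum_{k=0}^{M-1}a_kz^k
\qquad\text{with all }a_k\in\mm.
$$
Evaluate this at $z=\zeta$, multiply by $c_\zeta\zeta^t$, and sum over
$\zeta\in S$. The result is
\begin{equation}\label{eq:rec}
u(t+M)-u(t)=\sum_{k=0}^{M-1}a_k\,u(t+k),\qquad t\in\Z.
\end{equation}

Let $\Lambda\subset\C$ be the $\Z[\omega]$-module generated by the values of
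$u$. By~\eqref{eq:rec}, $u$ is $M$-periodic modulo $\mm\Lambda$. Since it has
a zero in every class modulo $M$, all its values lie in $\mm\Lambda$.
Therefore
$$
\Lambda=\mm\Lambda=\mm^N\Lambda\subseteq p\Lambda.
$$
As an additive group, $\Lambda$ is generated by the finitely many complex
numbers $\omega^ku(t)$ with $0\le k,t<N$. Being torsion-free, it is
isomorphic to some $\Z^d$, and $\Lambda\subseteq p\Lambda$ forces $d=0$.
Thus $u=0$.
\end{proof}

\subsection{Completion of the proof}

Fix a non-empty set $S$ as in~\eqref{eq:sum} and a set $E$ as in
Theorem~\ref{thm:finite}. The sums~\eqref{eq:sum} with
$\sum_{t=0}^{N-1}|u(t)|^2=1$ form the unit sphere of a finite-dimensional
space. By Lemma~\ref{lem:uc}, none of them vanishes on all of
$\{0,\dots,N-1\}\setminus E$, so the maximum of $\sum_{t\in E}|u(t)|^2$ on
this sphere is less than $1$. The pairs $(S,E)$ are finite in number, and
any $\rho\in(0,1)$ whose square exceeds all these maxima satisfies
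Theorem~\ref{thm:finite}. \qed

\end{document}
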